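# Transversely modulated superfluid of spin-orbit coupled Fermi tubes in the dimensional crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field ground state of a planar array of Fermi tubes with spin-orbit coupling, without assuming a plane-wave order parameter. We work at weak attraction and nonzero detuning, with two Fermi points per tube. Among all pairing fields modulated only along the tubes, we prove that the topological Fulde-Ferrell state is asymptotically optimal up to an exponentially small tunneling $t_c$, given in closed form, and that the normal state is optimal beyond it. We then prove that this direct transition never takes place. The Fulde-Ferrell state becomes unstable below $t_c$ to a phase modulation that alternates between neighbouring tubes, and we obtain its exact stability limit. In an interval around $t_c$, a superfluid modulated across the tubes has lower energy than every plane wave, every soliton lattice along the tubes, and the normal state.

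## I. INTRODUCTION

Raman lasers give neutral atoms a spin-orbit coupling (SOC) along one direction [1]. Together with a Zeeman field, SOC can leave a one-dimensional Fermi gas with a single pair of Fermi points. An $s$-wave attraction then produces a topological superfluid.

A detuning makes the band asymmetric and gives the pairs a finite momentum, as in the Fulde-Ferrell (FF) state [2]. Topological FF states were predicted in Ref. [3]. Zhou *et al.* [4] followed such a state through the crossover from one to two dimensions in an array of tubes. They minimized the energy numerically over plane waves and found that tunneling removes the topological phase. Related work on coupled wires uses plane waves [5], or numerical solutions for a few chains [6]. Soliton lattices that vary along one direction have recently been found in Rashba superconductors [7].

The closest analytic results concern imperfectly nested density waves [8–10]. For a cosine nesting mismatch, Gor'kov and Grigoriev [10] compared the uniform state, the lattice of soliton walls [9] and the metal. They found no intermediate phase.

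In this paper we determine what replaces the plane-wave phase diagram of the tube array at weak coupling. We first derive the weak-coupling limit with errors that are uniform in the pairing field. A sum rule then solves the problem for all fields modulated only along the tubes. It gives a direct transition at $t_c$, the counterpart of the finding of Ref. [10], now for arbitrary profiles. Our main result is that an intermediate phase nevertheless exists for every nonzero detuning, and that it is modulated *across* the tubes. The mechanism is the excitonic instability of an indirect gap [11], whose pairing analogue in band insulators is known [12]. Here it acts on the quasiparticles of the FF state. To our knowledge, this phase and its threshold have not been obtained before.

Section II introduces the model and its weak-coupling limit. Section III treats fields modulated only along the tubes, and Sec. IV treats general fields. We conclude in Sec. V.

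## II. MODEL HAMILTONIAN AND CALCULATION METHOD

### A. Model

We use the model of Ref. [4] at zero temperature, with $\hbar=2m=1$, attraction $U>0$ and tubes labelled by $j\in\mathbb Z$. The single-tube Hamiltonian and the tunneling are

$$\xi(k)=k^2-\mu+(\alpha k-h)\sigma_z+h_x\sigma_x,\qquad T=-2t\cos k_y,$$

where a constant $2t$ has been absorbed in $\mu$. With $p=-i\partial_x$, the Bogoliubov-de Gennes Hamiltonian is

$$H=\begin{pmatrix}\xi(p)+T&\Delta_j(x)\\ \bar\Delta_j(x)&-\sigma_y\xi(-p)\sigma_y-T\end{pmatrix}=H_0+V .\tag{1}$$

The field $\Delta_j(x)$ may be any plane wave times any bounded function that is periodic in $x$ and $j$, with arbitrary periods. We call it *transversely uniform* if $\Delta_j(x)=e^{iQ_yj}f(x)$. This class contains the normal state, all FF states, and all Larkin-Ovchinnikov states and soliton lattices along the tubes.

Let $\langle\cdot\rangle$ be the spatial average and $\mathrm{Tr}$ the trace per unit length and per tube. Write $G=(z-H)^{-1}$ and $G_0=(z-H_0)^{-1}$. Relative to the normal state, the thermodynamic potential is

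$$\Omega[\Delta]=\frac{\langle|\Delta|^2\rangle}{U}-\frac14\mathrm{Tr}\,(|H|-|H_0|)=\frac{\langle|\Delta|^2\rangle}{U}-\frac1{2\pi}\int_0^\infty\mathrm{Re}\,\Phi(i\omega)\,d\omega .\tag{2}$$

Here $\Phi(z)=\mathrm{Tr}\log(1-G_0V)$ is analytic for $\mathrm{Im}\,z>0$, and $\Phi'=\mathrm{Tr}(G-G_0)$. We denote by $\Omega_{\min}$ the infimum over all fields, and by $\Omega_\parallel$ the infimum over transversely uniform fields.

We assume that $\alpha hh_x\ne0$ and that $\det\xi(k)$ has exactly two real zeros $k_1>k_2$, both simple. These are Fermi points of the lower band. Let $v_1,v_2>0$ be their speeds and $P_1,P_2$ their spin projectors. Define

$$Q_0=k_1+k_2,\qquad a=\frac{v_1+v_2}{2v_1v_2},\qquad \beta=\frac{v_1+v_2}{|v_1-v_2|},$$

$$\gamma^2=1-\mathrm{tr}\,P_1P_2,\qquad \nu=\frac{\gamma^2}{\pi(v_1+v_2)} .$$

The two spins point in different directions, so $\gamma>0$.

The two speeds always differ. To see this, write $\det\xi=(k-k_1)(k-k_2)(k^2+Q_0k+c_0)$. Comparing coefficients gives $c_0+k_1k_2=Q_0^2-2\mu-\alpha^2$ and $Q_0(k_1k_2-c_0)=2\alpha h$, so $Q_0\neq0$. Since $v_i=|\partial_k\det\xi|/[2(k_i^2-\mu)]$ at $k=k_i$,

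$$v_1-v_2=\frac{(k_1-k_2)^2\,Q_0\,(\alpha^2-Q_0^2)}{2(k_1^2-\mu)(k_2^2-\mu)} .$$

Subtracting the equations $k_i^2-\mu=[(\alpha k_i-h)^2+h_x^2]^{1/2}$ gives $|Q_0|<|\alpha|$. Hence $1<\beta<\infty$.

With a constant $\chi_0$ defined below, the natural scales are

$$E_g=2e^{(\chi_0-1/U)/\nu},\qquad \Delta_*=\frac{a\sqrt{v_1v_2}}{\gamma}E_g,\qquad \Omega_0=\frac{aE_g^2}{4\pi},\qquad t_c=\frac{\beta E_g}{2}.\tag{3}$$

To leading order, the first three are the gap, order parameter and condensation energy of one tube.

We let $U\to0$ with $\eta=t/t_c$ in a bounded interval and all other parameters fixed. The constants $C,c>0$ do not depend on $U$ or on the field.

### B. Free propagators

Let $z=i\omega+E$ with $|E|\le\omega\le1$. By residues, the kernel of $(z-\xi)^{-1}$ is

$$g(x)=r(x)-i\begin{cases}v_1^{-1}P_1\,e^{i(k_1+z/v_1)x},&x>0,\\ v_2^{-1}P_2\,e^{i(k_2-z/v_2)x},&x<0,\end{cases}\tag{4}$$

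with $\|r(x)\|\le Ce^{-c|x|}+C\omega e^{-c\omega|x|}$. The first term of this bound comes from the two nonreal zeros of $\det\xi$. The second comes from the $O(z^2)$ shift of the poles and the $O(z)$ change of their residues. For $\omega\ge1$, expanding about $(z-k^2)^{-1}$ gives $\|g(x)\|\le C\omega^{-1/2}e^{-c\sqrt\omega|x|}$.

For $\omega\ge2t$ we may substitute $z=i\omega-T$. This gives the particle propagator $G_p(x)$ as an operator in spin and tube space. The hole propagator is $G_h(x)=-\sigma_y\overline{G_p(x)}\sigma_y$. Therefore

$$\sup_x\|G_0(x)\|\le \frac{C}{\sqrt{1+\omega}},\qquad\int\|G_0(x)\|\,dx\le\frac C\omega,\qquad\int\|r(x)\|\,dx\le C .\tag{5}$$

In particular, expansions in $V$ converge geometrically when also $\omega\ge C\sup|\Delta|$.

Because $\sigma_yP_i\sigma_y=1-P_i$, the leading kernels in (4) can form only two kinds of closed loop. Either all particles move right and all holes move left, or the reverse. The two contributions are complex conjugates. Each pair of vertices carries a factor $\gamma^2/v_1v_2$, and the Fermi momenta enter only through $e^{-iQ_0x}\Delta$.

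At $t=0$, the part of $\Omega$ that is quadratic in a Fourier component $e^{ikx}$ and comes from $\omega>\Lambda$ has the coefficient $-\chi_\Lambda(k)$, where

$$\chi_\Lambda(k)=\frac\nu2\log\frac{1+\tilde k^2}{\Lambda^2+\tilde k^2}+\chi^r_\Lambda(k),\qquad\tilde k=\frac{k-Q_0}{2a}.\tag{6}$$

The first term is due to the leading kernels at $\Lambda<\omega<1$. By (5), $\chi^r_\Lambda$ is the Fourier transform of a kernel that converges in $L^1$ as $\Lambda\to0$. It thus converges uniformly to a bounded continuous function, whose value at $Q_0$ defines $\chi_0$. Treating small and non-small $|k-Q_0|$ separately, we find

$$\chi_\Lambda(Q_0)=\nu\log\frac1\Lambda+\chi_0+o(1),\qquad \sup_k\chi_\Lambda(k)\le\chi_\Lambda(Q_0)+o(1).\tag{7}$$

### C. Weak-coupling limit

**Lemma 1.** *There is a constant $K$ such that, for small $U$, both infima may be restricted to fields with $|\Delta|\le KE_g$.*

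*Proof.* The trace term in (2) is concave in $\Delta$. Hence the self-consistency step

$$\Delta_j(x)\ \to\ \Delta'_j(x)=\frac U4\,\mathrm{tr}\,[\mathrm{sgn}\,H]_{12}(x,j;x,j)$$

lowers $\Omega$ by at least $\langle|\Delta'-\Delta|^2\rangle/U$. It preserves periods and transverse uniformity.

Let $M=\sup|\Delta|\ge t$, and take $\Lambda$ to be a large multiple of $M$. We split

$$\mathrm{sgn}\,H=\frac2\pi\arctan\frac\Lambda H-\frac1\pi\int_\Lambda^\infty[G(i\omega)+G(-i\omega)]\,d\omega .$$

The kernel of $G(i\Lambda)$ is bounded by $C$, and

$$\Big|\arctan\frac\Lambda E-\frac{\Lambda E}{\Lambda^2+E^2}\Big|\le\frac{C\Lambda^2}{\Lambda^2+E^2}.$$

Both rational functions are $\Lambda$ times the real or imaginary part of the resolvent, up to sign. So the first term of the splitting contributes at most $CM$.

In the integral, the terms of third and higher order in $V$ also contribute at most $CM$, by (5). The linear term $|\mathrm{tr}\,G_p\Delta G_h|$ is at most $M(2\pi\nu/\omega+C)$ for $\omega\le1$, and at most $CM\omega^{-3/2}$ for $\omega\ge1$. Altogether,

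$$\sup|\Delta'|\le UM\,[\nu\log_+(1/M)+C].$$

By (3), the right side is at most $(1-U)M$ whenever $M\ge KE_g$ with $K$ large. Finitely many steps therefore reach the stated bound. ∎

We now write $\Delta_j(x)=\Delta_*e^{iQ_0x}d_j(aE_gx)$ and introduce

$$\mathcal H_d=\begin{pmatrix}p-2t_1\cos k_y&d\\ \bar d&-p+2t_2\cos k_y\end{pmatrix},\qquad t_i=\frac{t}{av_iE_g}.\tag{8}$$

The two hoppings satisfy $|t_1-t_2|=\eta$ and $t_1+t_2=\beta\eta$. Let $\Phi_d$ be defined from $\mathcal H_d$ as $\Phi$ is from $H$, and set

$$F_R[d]=\frac12\langle|d|^2\rangle\log2R-\int_0^R\mathrm{Re}\,\Phi_d(i\omega)\,d\omega .\tag{9}$$

For a trigonometric polynomial $d$ we have $\mathrm{Re}\,\Phi_d(i\omega)=\langle|d|^2\rangle/2\omega+O(\omega^{-2})$. Thus $F[d]=\lim_{R\to\infty}F_R[d]$ exists.

**Lemma 2.** *For each large fixed $R$, uniformly over fields with $|\Delta|\le KE_g$,*

$$\Omega[\Delta]/4\Omega_0\ge F_R[d]-C/R-o(1).$$

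*For each fixed trigonometric polynomial $d$, $\ \Omega[\Delta]/4\Omega_0\to F[d]$.*

*Proof.* Split the integral in (2) at $\Lambda=RE_g$.

*High frequencies.* By (5), the terms beyond second order in $V$ contribute $O(E_g^2/R^2)$. Setting $t=0$ in the second-order term changes it by $O(E_g^2/R)$. By (3) and (7), the remaining quadratic terms, including $\langle|\Delta|^2\rangle/U$, are at least

$$\langle|\Delta|^2\rangle\,[\nu\log2R-o(1)].$$

For fixed $d$ this is an equality up to $E_g^2[O(R^{-2})+o(1)]$, by (6). Since $\nu\Delta_*^2=2\Omega_0$, we obtain the first term of (9).

*Low frequencies.* Consider

$$D(z)=\frac{\Phi(E_gz)}{aE_g}-\Phi_d(z)-\overline{\Phi_d(-\bar z)} .$$

For $z=i\omega$ with $\omega$ large and fixed, the series in $V$ converges. Dropping $r$ changes it by $O(E_g)$, by (5). In each remaining loop the total rightward and leftward displacements are equal. The two decay rates $E_g\omega/v_1$ and $E_g\omega/v_2$ can therefore both be replaced by their mean $aE_g\omega$. The two kinds of loop are then exactly those of $\Phi_d(z)$ and $\overline{\Phi_d(-\bar z)}$. Hence $D(i\omega)\to0$, uniformly in $d$.

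Next, $\Phi'=\mathrm{Tr}(G_0VGVG_0)$, and the free density of states is bounded near zero energy. This gives $|D'(z)|\le C/(\mathrm{Im}\,z)^2$ on bounded sets. By Vitali's theorem, applied to any sequence of fields, $D\to0$ locally uniformly in the upper half-plane.

Finally, for $\omega\le\Lambda$ we use

$$\frac{\omega}{\omega^2+E^2}\le\frac{\Lambda^2/\omega}{\Lambda^2+E^2}.$$

With the bound on $G(i\Lambda)$, this gives $|\partial_\omega\mathrm{Re}\,\Phi(i\omega)|\le C\Lambda/\omega$. The rescaled integrand is thus at most $C_R(1+|\log\omega|)$, and dominated convergence gives the second term of (9). ∎

The same domination shows that $F[d]$ is continuous in $\eta$. All limits below are therefore locally uniform in $\eta$.

## III. QUASI ONE DIMENSIONAL RESULT

### A. Phase diagram of transversely uniform fields

**Theorem 1.** *As $U\to0$,*

$$\Omega_\parallel/\Omega_0\ \to\ -\max(1-\eta^2,\,0).\tag{10}$$

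*For $\eta\le1$ this value is attained by the FF field $\Delta_*e^{iQ_0x}$, and for $\eta\ge1$ by the normal state.*

The FF field is $d=1$. Its spectrum in (8) is

$$E=-(t_1-t_2)\cos k_y\pm\sqrt{(p-\beta\eta\cos k_y)^2+1},\tag{11}$$

with an indirect gap $1-\eta$.

This state is topological. For every $k_y$, the Pfaffian at $k_x=0$ is $\det\xi(Q_0/2)+O(E_g)<0$, which is the criterion used in Refs. [4,13]. Closing the gap at $k_x=0$ would require a tunneling of the order of the band energies. Equation (10) shows that the state is lost much earlier, because $t_c$ is exponentially small. The unequal Fermi speeds turn the tunneling into a pair-breaking field.

### B. Sum rule and proof of Theorem 1

Let $d_j(x)=e^{iQ_yj}f(x)$. At each transverse momentum, (8) is a one-dimensional Dirac operator with shifted momentum and shifted energy. The momentum shift does not affect the trace. The energy shift is $\eta'\cos\theta$, where $\theta$ is uniformly distributed and

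$$\eta'=|t_1-t_2e^{iQ_y}|\ge\eta .$$

Let $\Phi_f$ refer to the operator without these shifts. Then

$$F_R[d]=\langle\psi(\eta'\cos\theta)\rangle_\theta,\qquad \psi(\zeta)=\frac12\langle|f|^2\rangle\log2R-\int_0^R\mathrm{Re}\,\Phi_f(\zeta+i\omega)\,d\omega .$$

We use the standard formula of Floquet theory [14]

$$\Phi_f(z)=-i[k(z)-z],$$

where $k(z)$ is the quasimomentum of the solution that decays as $x\to+\infty$.

For any solution $(\varphi_1,\varphi_2)$, the flux $J=|\varphi_1|^2-|\varphi_2|^2$ obeys $J'=-2\,\mathrm{Im}\,z\,(|\varphi_1|^2+|\varphi_2|^2)$. The decaying solution thus has $J>0$ and $J'\le-2\,\mathrm{Im}\,z\,J$. Hence $\mathrm{Re}\,\Phi_f=\mathrm{Im}\,k-\mathrm{Im}\,z\ge0$.

Second-order perturbation theory gives $\omega\Phi_f(i\omega)\to\langle|f|^2\rangle/2$ as $\omega\to\infty$. The Poisson representation of a positive harmonic function now yields the known trace formula [15],

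$$\mathrm{Re}\,\Phi_f(\zeta+i\omega)=\int\frac{\omega\,d\rho(E)}{(E-\zeta)^2+\omega^2},\qquad\rho\ge0,\qquad\int d\rho=\frac12\langle|f|^2\rangle .\tag{12}$$

Consequently $F_R[d]=\int W\,d\rho$, with

$$W(E)=\log2R-\frac12\Big\langle\log\Big(1+\frac{R^2}{(E-\eta'\cos\theta)^2}\Big)\Big\rangle_\theta .$$

For $|E|\le\eta'$, the arcsine identity

$$\langle\log|E-\eta'\cos\theta|\rangle_\theta=\log(\eta'/2)\tag{13}$$

gives $W=\log\eta'+O(R^{-2})$. For $|E|\ge\eta'$, $W$ increases with $|E|$. By Lemma 1 the total mass of $\rho$ is bounded. Thus

$$F_R[d]\ge-C/R^2\qquad\text{if }\eta'\ge1.\tag{14}$$

For $\eta'<1$ we use concavity. The free density of states is $1/\pi$ and the paired one is nonnegative, so $\partial_\omega\mathrm{Re}\,\Phi_f\ge-1$. Also $|\partial_\omega\mathrm{Re}\,\Phi_f|\le C/R^2$ at $\omega=R$, by (12). Since $\mathrm{Re}\,\Phi_f$ is harmonic,

$$\psi''(\zeta)=\big[\partial_\omega\mathrm{Re}\,\Phi_f(\zeta+i\omega)\big]_{\omega=0^+}^{\omega=R}\le1+C/R^2$$

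in the sense of distributions. The function

$$\eta'\mapsto\langle\psi(\eta'\cos\theta)\rangle_\theta-(1+C/R^2)\,\eta'^2/4$$

is therefore concave. It is also even, so it is nonincreasing for $\eta'\ge0$. Comparing with $\eta'=1$ and using (14), we get

$$F_R[d]\ge-(1-\eta'^2)/4-C/R^2 .$$

Since $\eta'\ge\eta$, Lemmas 1 and 2 give the lower bound in (10).

For $f=1$ we have $k(z)=\sqrt{z^2-1}$. Direct integration gives $\psi(\zeta)\to-\frac14+\frac12\zeta^2$ for $|\zeta|\le1$ as $R\to\infty$. Hence

$$F[1]=-(1-\eta^2)/4\qquad(\eta\le1).\tag{15}$$

Together with $\Omega[0]=0$, this proves Theorem 1. ∎

## IV. QUASI TWO DIMENSIONAL RESULT

We now allow the field to vary from tube to tube. For $s>-4$ define

$$\Pi(s)=\frac14\int_0^1\frac{dx}{1+x(1-x)s},\qquad\Gamma(s)=s\,\Pi(s).$$

Explicitly, $\Gamma(s)=\sqrt{s/(s+4)}\,\mathrm{arsinh}(\sqrt s/2)$ for $s\ge0$, and $\Gamma(-4\sin^2\vartheta)=-\vartheta\tan\vartheta$ for $0\le\vartheta<\pi/2$. Set

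$$\Sigma(\eta,\kappa)=\Big\langle\Gamma\big((\kappa+2\beta\eta\cos\theta)^2-4\eta^2\cos^2\theta\big)\Big\rangle_\theta,\tag{16}$$

$$\eta_-=\inf\{\eta\in(0,1):\ \Sigma(\eta,\kappa)<0\text{ for some }\kappa\}.$$

**Theorem 2.**

*(a) For $\eta<1$, the second variation of $F$ at the FF state is nonnegative if and only if $\eta\le\eta_-$. The instability starts in the phase mode with transverse wave number $\pi$.*

*(b) For every $\beta$,*

$$\frac12\le\eta_-\le\sqrt{1-\frac1{81\beta^6}},\qquad\text{and}\qquad\limsup_{\beta\to1}\eta_-\le\frac{\sqrt3}2 .\tag{17}$$

*(c) There is $\eta_+>1$, depending only on $\beta$, such that for $\eta_-<\eta<\eta_+$,*

$$\limsup_{U\to0}\ (\Omega_{\min}-\Omega_\parallel)/\Omega_0<0 .$$

*(d) For $\eta\ge4$, $\ \Omega_{\min}/\Omega_0\to0$.*

By (c), every transversely uniform state misses the minimum in this window by a fixed fraction of the condensation energy.

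The limit $\beta\to1$ occurs in the model. For $\alpha=2\sqrt2$, $h=h_x=\sqrt2$ and $\mu\to-1$, we have $\det\xi\to(k-1)^3(k+3)$, so one Fermi speed tends to zero. Near this point the window covers more than $13\%$ of $t_c$.

### A. Second variation of the FF state

Let $\eta<1$ and $d=1+u_1+iu_2$, with $u_1,u_2$ real. At momentum $(p,k_y)$ the FF propagator is

$$\mathcal G=\frac1{\mathcal D}\begin{pmatrix}B&1\\1&A\end{pmatrix},\qquad\mathcal D=AB-1,$$

$$A=i\omega-p+2t_1\cos k_y,\qquad B=i\omega+p-2t_2\cos k_y .$$

Write $\int$ for $\mathrm{Re}\int_0^Rd\omega\int dp/2\pi$, with $R\to\infty$. We have

$$-\mathcal D=(\omega-i\zeta)^2+(p-p_0)^2+1,$$

where $\zeta=(t_1-t_2)\cos k_y$ and $p_0=\beta\eta\cos k_y$. Since $|\zeta|<1$,

$$\int\mathcal D^{-1}=-\tfrac12\log2R+o(1).\tag{18}$$

This is the gap equation, and it makes the first variation vanish.

Let $c_\pm$ be the Fourier coefficients of $u_1+iu_2$ at $\pm(\kappa,Q_y)$, and let primes denote the momentum $(p+\kappa,k_y+Q_y)$. At second order this pair contributes

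$$\frac{|c_+|^2+|c_-|^2}2\log2R+\Big\langle\int\frac{|c_+|^2AB'+|c_-|^2A'B+2\,\mathrm{Re}(c_+c_-)}{\mathcal D\mathcal D'}\Big\rangle_{k_y}.\tag{19}$$

Define

$$s=-(A-A')(B-B')=(p_0-p_0'+\kappa)^2-(\zeta-\zeta')^2,$$

where $p_0'$ and $\zeta'$ are evaluated at $k_y+Q_y$. Then $AB'+A'B=\mathcal D+\mathcal D'+2+s$. By (18), the terms $\mathcal D+\mathcal D'$ cancel the logarithm in (19).

For the rest, we extend $\omega$ to the whole real line and combine the two denominators with a Feynman parameter $x$. The combined denominator has squared mass $1+x(1-x)s$, and its frequency is shifted by $i\bar\zeta$, where $\bar\zeta=x\zeta+(1-x)\zeta'$. The contour can be shifted back, because

$$1+x(1-x)s-\bar\zeta^2\ge1-x\zeta^2-(1-x)\zeta'^2>0 .$$

This gives $\int(\mathcal D\mathcal D')^{-1}=\Pi(s)$. The combination $AB'-A'B$ is odd in the shifted loop momentum and integrates to zero. The second variation is therefore

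$$F^{(2)}=\frac12\sum_{\kappa,Q_y}\Big[\big\langle(s+4)\Pi(s)\big\rangle_{k_y}|\hat u_1|^2+\big\langle\Gamma(s)\big\rangle_{k_y}|\hat u_2|^2\Big].\tag{20}$$

The amplitude term is positive. After a shift of $k_y$, the coefficient of the phase term is

$$\langle\Gamma(s)\rangle_{k_y}=\Sigma\big(\eta\,|\sin(Q_y/2)|,\ \kappa\big).$$

As $Q_y$ varies, the first argument takes all values in $[0,\eta]$, and it is largest at $Q_y=\pi$. By continuity we may take $Q_y/2\pi$ rational. This proves (a).

### B. Bounds on the stability limit

*Lower bound.* Let $s_\pm$ be the arguments of $\Gamma$ in (16) at $\pm\cos\theta$, and put $b=4\eta^2(\beta^2-1)\cos^2\theta\ge0$. Then

$$s_++s_-=2(\kappa^2+b),\qquad s_+s_-=(\kappa^2-b)^2-16\eta^2\kappa^2\cos^2\theta .$$

Hence $s_+s_-\ge-8\eta^2(s_++s_-)$. For $y=x(1-x)\le\frac14$ it follows that

$$\frac{s_+}{1+ys_+}+\frac{s_-}{1+ys_-}\ge\frac{(s_++s_-)(1-4\eta^2)}{(1+ys_+)(1+ys_-)} .$$

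Integrating over $x$ and $\theta$ shows that $\Sigma\ge0$ for $\eta\le\frac12$.

*Upper bound.* Choose $\kappa=2\beta\eta$. By (11), the wave vector $(\kappa,\pi)$ then joins the top of the lower quasiparticle band to the bottom of the upper one. After $\theta\to\theta+\pi$,

$$s=4\eta^2\big[\beta^2(1-\cos\theta)^2-\cos^2\theta\big].$$

We use $\Gamma(s)\le\mathrm{arsinh}(\sqrt s/2)$ for $s\ge0$. For $s<0$ we use $\vartheta\ge\frac\pi2\tan(\vartheta/2)$ on $[0,\pi/2]$. Together these give

$$\Gamma(s)\le\mathrm{arsinh}\big(\beta(1-\cos\theta)\big)-\frac\pi2\Big[(1+s/4)^{-1/2}-1\Big]_+ .$$

By Jensen's inequality, the first term averages to at most $\mathrm{arsinh}\,\beta\le\log[(1+\sqrt2)\beta]$.

Put $\epsilon^2=1-\eta^2$. Then $1+s/4\le\epsilon^2+\theta^2+\beta^2\theta^4/4$, so

$$(1+s/4)^{-1/2}\ge(\epsilon^2+\theta^2)^{-1/2}-\beta^2|\theta|/8 .$$

Keeping only $|\theta|\le1/\beta$ in the second term, we obtain

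$$\Sigma(\eta,2\beta\eta)\le\log[(1+\sqrt2)\beta]-\frac12\Big[\log\frac2{\beta\epsilon}-\frac1{16}-\frac1\beta\Big]<\frac12\log\big(9\beta^3\sqrt{1-\eta^2}\big).\tag{21}$$

The last step uses $(1+\sqrt2)^2e^{17/16}/2<9$. This proves the upper bound in (17). It also shows that the stiffness of the staggered mode diverges to $-\infty$ as the gap closes. That divergence is the two-dimensional excitonic logarithm.

*Strong asymmetry.* At $\beta=1$ the argument of $\Gamma$ is $\kappa^2+4\eta\kappa\cos\theta$. Since $\Gamma(s)=s/4-s^2/24+\cdots$,

$$\Sigma=\kappa^2\Big(\frac14-\frac{\eta^2}3\Big)+O(\kappa^4).$$

For $\eta>\sqrt3/2$ this is negative at some small $\kappa$. It stays negative for $\beta$ near $1$, by continuity. This completes (b).

### C. Modulated state around the critical tunneling

For $\eta_-<\eta<1$, choose an unstable mode and take $d=1+i\varepsilon\cos(\kappa x+Q_yj)$. The FF state is gapped, so the expansion in $\varepsilon$ converges. Equation (20) gives $F[d]<F[1]$ for small $\varepsilon$. Lemma 2, Theorem 1 and (15) then give (c) in this range.

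To pass $\eta=1$, we start at $\eta=1-\delta$ with small $\delta>0$ and take

$$d=1+\frac{i\delta}2(-1)^j\cos(2\beta\eta x).\tag{22}$$

Odd orders in the perturbation vanish by momentum conservation. Since $\|\mathcal G\|\le1/\delta$, Hölder's inequality bounds the sum of all orders $n\ge4$ by

$$C\delta^4\int_0^\infty\mathrm{Tr}\,|\mathcal G|^4\,d\omega=\frac\pi4\,C\delta^4\,\mathrm{Tr}\,|\mathcal H_1|^{-3}\le C'\delta^2 .$$

The last step follows from (11): near each band edge, $|E|$ is at least $\delta$ plus a positive definite quadratic form in the two momenta.

The second-order term is $\delta^2\Sigma(\eta,2\beta\eta)/16$. By (21),

$$F[d]\le-\frac{1-\eta^2}4-\frac{\delta^2}{64}\log\frac1\delta+C\delta^2 .\tag{23}$$

Now rescale $d(x)\to d_\lambda(x)=\lambda d(\lambda x)$ and $\eta\to\lambda\eta$, at fixed $\beta$. This multiplies the spectrum of (8) by $\lambda$. From (9) we get the exact relation

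$$F^{(\lambda\eta)}[d_\lambda]=\lambda^2\Big(F^{(\eta)}[d]+\frac12\langle|d|^2\rangle\log\lambda\Big),\tag{24}$$

where the superscript gives the tunneling.

Choose $\lambda=1/\eta$. We have $\langle|d|^2\rangle=1+\delta^2/8$ and $-\frac14(1-\eta^2)-\frac12\log\eta=O(\delta^2)$. Hence

$$F^{(1)}[d_\lambda]\le\lambda^2\delta^2\Big(C-\frac1{64}\log\frac1\delta\Big),$$

which is negative for small enough $\delta$. Fix such a $\delta$. By (24), the energy stays negative when $\lambda$ is increased slightly, that is, on an interval $1\le\lambda\eta<\eta_+$. On that interval $\Omega_\parallel/\Omega_0\to0$, so Lemma 2 completes the proof of (c).

The linearized gap equation cannot detect this extension of the paired region. By (13), the quadratic part of $F$ at $d=0$ is at least $\frac12\langle|d|^2\rangle\log\eta$. For $1<\eta<\eta_+$, the normal state therefore has a positive second variation and yet is not the ground state.

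### D. Normal state at larger tunneling

Regard $A$ and $B$ as operators. The inequality $\log|\det(1-XY)|\le\|X\|_2\|Y\|_2$ for Hilbert-Schmidt norms gives, for every field,

$$\mathrm{Re}\,\Phi_d(i\omega)\le\big\||A|^{-1/2}\,d\,|B|^{-1/2}\big\|_2^2 .$$

The right side is diagonal in the Fourier components of $d$. For the component $(\kappa,Q_y)$, after a shift of $p$, the denominator is $|w-\zeta||w+\zeta|$. Here $w=p+i\omega$ and $\zeta=\eta'\cos\theta-\kappa/2$, with $\eta'\ge\eta$ as in Sec. III.

In the elliptic coordinates $w=|\zeta|\cosh(u+iv)$, the Jacobian cancels this denominator. Thus

$$\int_0^Rd\omega\int\frac{dp/2\pi}{|w-\zeta||w+\zeta|}=\frac12\Big\langle\mathrm{arsinh}\frac R{|\zeta\sin v|}\Big\rangle_v=\frac12\log\frac{4R}{|\zeta|}+O(\zeta^2/R^2).$$

The middle expression decreases with $|\zeta|$, so its average over $\theta$ is largest for $|\kappa|\le2\eta'$. There we apply (13) and obtain

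$$F_R[d]\ge\frac12\langle|d|^2\rangle\Big[\log\frac\eta4-\frac C{R^2}\Big].$$

Lemmas 1 and 2 now give (d), which completes the proof of Theorem 2. ∎

## V. CONCLUSION

We have analysed the weak-coupling dimensional crossover of spin-orbit coupled Fermi tubes for arbitrary periodic pairing fields. If the field varies only along the tubes, the topological FF state gives way directly to the normal state at

$$t_c=\frac{E_g}2\,\frac{v_1+v_2}{|v_1-v_2|}.$$

In the unrestricted problem this transition is preempted for every nonzero detuning. The FF state loses stability at $\eta_-t_c$, given exactly by (16), through a modulation that is staggered between tubes. Transversely modulated pairing then has the lowest energy up to a tunneling above $t_c$. From $4t_c$ on, no pairing field gains energy at leading order.

These results concern the mean-field functional of Ref. [4], for two Fermi points, $U\to0$ and $t$ of the order of the gap. They do not cover the nodal phases found there at larger tunneling and finite coupling. We have not identified the minimizer inside the window or the sharp value of $\eta_+$. Below $\eta_-t_c$ we have proved linear stability of the FF state, but not global optimality against transverse modulations. Whether the modulated phase retains Majorana edge modes remains open.

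## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011); P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, *ibid.* **109**, 095302 (2012).

[2] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Zh. Eksp. Teor. Fiz. **47**, 1136 (1964).

[3] C. Qu *et al.*, Nat. Commun. **4**, 2710 (2013); W. Zhang and W. Yi, *ibid.* **4**, 2711 (2013); X.-J. Liu and H. Hu, Phys. Rev. A **88**, 023622 (2013); C. Chen, Phys. Rev. Lett. **111**, 235302 (2013).

[4] J. Zhou, C. Shi, X.-F. Zhou, L. Wen, P. Chen, and D.-F. Li, arXiv:1512.07406.

[5] S. Santra, D. Samanta, and S. K. Ghosh, arXiv:2603.01207.

[6] C. Qu, M. Gong, Y. Xu, S. Tewari, and C. Zhang, arXiv:1310.7557.

[7] *Gray Soliton Lattice Emerging from the Helical State of Rashba Superconductors*, arXiv:2612.18925.

[8] K. Yamaji, J. Phys. Soc. Jpn. **51**, 2787 (1982); Y. Hasegawa and H. Fukuyama, *ibid.* **55**, 3978 (1986).

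[9] S. A. Brazovskii, L. P. Gor'kov, and J. R. Schrieffer, Phys. Scr. **25**, 423 (1982); S. A. Brazovskii, L. P. Gor'kov, and A. G. Lebed', Sov. Phys. JETP **56**, 683 (1982).

[10] L. P. Gor'kov and P. D. Grigoriev, Europhys. Lett. **71**, 425 (2005).

[11] B. I. Halperin and T. M. Rice, Rev. Mod. Phys. **40**, 755 (1968).

[12] P. Nikolić, A. A. Burkov, and A. Paramekanti, arXiv:0906.2202; arXiv:1007.2433.

[13] A. Yu. Kitaev, Phys. Usp. **44**, 131 (2001).

[14] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); C. De Concini and R. A. Johnson, Ergodic Theory Dynam. Systems **7**, 1 (1987).

[15] P. Kargaev and E. Korotyaev, Commun. Math. Phys. **169**, 597 (1995).
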